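\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\P{{\rm P}}
\def\Q{{\rm Q}}
\def\E{{\rm E}}
\def\eps{\varepsilon}
\allowdisplaybreaks
\makeatletter
\def\@biblabel#1{\hspace*{-\labelsep}}
\makeatother

\title{Parrondo's paradox and the direction of the flashing Brownian ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ajdari and Prost (1992) introduced the flashing Brownian ratchet, a diffusion in a sawtooth potential that is switched on and off. Parrondo's games are its discrete version. If each tooth rises over a fraction $\alpha<1/2$ of its width, the particle is expected to travel to the right. We prove that it does, for all parameter values, when the on and off times are exponentially distributed. For periodic switching the expectation is false. Every periodic schedule moves the particle to the right at all sufficiently low temperatures if and only if $((1-\alpha)/\alpha)^2$ is an integer. For any other $\alpha$, simple on--off switching can produce arbitrarily many reversals as the frequency varies. Consequently, in Toral's $N$-player redistribution model with a general sawtooth game $B$, a pattern $(A')^rB^s$ can lose even though every random mixture of $A'$ and $B$ wins.
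\end{abstract}

\section{Introduction}

Parrondo's paradox concerns two games in which one unit is won or lost on the toss of a coin. Game $A$ uses a fair coin. Game $B$, in the form given by Ethier and Lee (2018), depends on integers $1\le l<L/2$ and on $\rho\in(0,1)$. The probability of a win is $p_0$ if the player's capital is congruent to one of $0,\ldots,l-1$ (mod $L$) and is $p_1$ otherwise, where
\begin{equation}\label{coins}
p_0:=\frac{\rho^{(L-l)/l}}{1+\rho^{(L-l)/l}},\qquad p_1:=\frac1{1+\rho}.
\end{equation}
Both games are asymptotically fair. Parrondo's choice was $l=1$, $L=3$, $\rho=1/3$.

Toral (2002) took $N\ge2$ players, one of whom is chosen at random at each turn, and replaced $A$ by a game $A'$ in which the chosen player gives one unit to another player, also chosen at random. For $l=1$ and $L=3$, Ethier and Lee (2012) proved that every random mixture $\gamma A'+(1-\gamma)B$ wins and that every pattern $(A')^rB^s$ wins. In these games, then, the direction of the effect does not depend on how the switching is timed. We ask whether this is a general property of the mechanism.

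The mechanism is the flashing Brownian ratchet of Ajdari and Prost (1992). Let $0<\alpha<1/2$ and $\beta:=1-\alpha$. Let $V$ have period 1, with $V(x):=x/\alpha$ on $[0,\alpha]$ and $V(x):=(1-x)/\beta$ on $[\alpha,1]$. The position of the particle satisfies
\begin{equation}\label{sde}
dX_t=-f(t)V'(X_t)\,dt+dZ_t,\qquad Z_t:=\sqrt{2D}\,W_t,
\end{equation}
where $W$ is a standard Brownian motion, $D>0$ is the temperature, and $f(t)$ is 0 (off) or 1 (on). Any asymmetric sawtooth reduces to this one by scaling and reflection. Under \textit{random switching}, the off and on times are exponential with means $\tau_1$ and $\tau_2$, independent of each other and of $W$. A \textit{periodic schedule} is a nonrandom, nonconstant, periodic $f$ with finitely many switches per period. The simplest is the \textit{pattern} $[\tau_1,\tau_2]$, which is off for time $\tau_1$, on for time $\tau_2$, and so on. The quantity of interest is the mean velocity $\mu:=\lim_{t\to\infty}X_t/t$.

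The usual argument for $\mu>0$ is that a particle released from a minimum is more likely to diffuse past the near maximum than past the far one. It assumes that the particle settles at a minimum during each on period. Kinderlehrer and Kowalczyk (2002) and Vorotnikov (2011, 2014) proved transport in the predicted direction, on a bounded interval, for suitably tuned parameters. Perthame and Souganidis (2009) gave examples of nonzero velocity by homogenization. For general parameters the evidence has been numerical. See Astumian and Bier (1994) for random switching, Ethier and Lee (2018, 2019) and Mandal, Chakraborty, and Chaudhuri (2026) for more recent computations, and Reimann (2002, Section 4.2) for a survey. Reversals are known for more complicated potentials (Chauwin, Ajdari, and Prost 1995; Abad and Mielke 1998) and for three-state switching (Bier and Astumian 1996). We know of no earlier reversal for (\ref{sde}).

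We prove first that, under random switching, $\mu>0$ for all $\alpha$, $D$, $\tau_1$, and $\tau_2$ (Theorem \ref{random}). For periodic switching the answer depends on
$$
\kappa:=(\beta/\alpha)^2.
$$
Our main result (Theorem \ref{main}) is that
\begin{equation}\label{dichotomy}
\begin{array}{c}\text{every periodic schedule has $\mu>0$}\\ \text{for all sufficiently small $D$}\end{array}
\quad\Longleftrightarrow\quad \kappa\text{ is an integer}.
\end{equation}
When $\kappa$ is not an integer, patterns suffice to reverse the motion, and to do so arbitrarily many times as the frequency varies (Theorem \ref{many}). A pattern can reverse the motion at low temperature only if the potential is off less than one-third of the time, and this fraction is sharp (Theorem \ref{third}). As it happens, the familiar examples $\alpha=1/3$ and $\alpha=1/4$ have $\kappa=4$ and $\kappa=9$. We end by returning to the games, where we show that for every $N$ a pattern can lose while all random mixtures win (Theorem \ref{games}).

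Here is why integers enter. At low temperature, the most likely way to climb a side of width $a$ takes time about $a^2$. Each short off period of length $\tau_1$ that falls within the climb lowers the effective barrier by $\tau_1/a^2$. On the gentle side the climb lasts $\kappa$ times as long, and each off period is worth $1/\kappa$ as much. That side is therefore preferred if its climb can include more than $\kappa$ times as many off periods, and rounding permits this exactly when $\kappa$ is not an integer. Comparing such barriers is the method of Freidlin and Wentzell (1998). Dykman et al.\ (1997) used it to predict that the frequency of an additive force can control the direction of diffusion. When $\kappa$ is an integer the two barriers can be equal, so we must also compare prefactors.

The results for periodic schedules concern small $D$, with a threshold that depends on the schedule, and the reversed velocities are exponentially small in $1/D$. We conjecture, but have not proved, that $\mu>0$ at all temperatures when $\kappa$ is an integer.

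\section{Mean velocity for random switching}

It is useful to allow any bounded measurable drift $b$ of period 1 in place of $-V'$. The equation $dX_t=f(t)b(X_t)\,dt+dZ_t$ has a unique strong solution (Zvonkin 1974). We begin with a standard fact.

\begin{lemma}\label{slln}
Under random switching or a periodic schedule, there is a constant $\mu(b)$ such that, from any initial state, $X_t/t\to\mu(b)$ a.s.\ and in $L^1$. If $b_n\to b$ boundedly and a.e., then $\mu(b_n)\to\mu(b)$.
\end{lemma}

\begin{proof}
A cycle will mean an off interval and the next on interval in the random case, and a period beginning with an off interval in the periodic case. The positions (mod 1) at the starts of cycles form a Markov chain, with kernel $P$, say. After the initial off interval, the law of the position dominates $c$ times Lebesgue measure, where $c>0$ depends neither on the starting point nor on $b$. So $P$ contracts total variation distance by the factor $1-c$ and has a unique stationary distribution $\pi$. The largest displacement during a cycle has bounded second moment. If $d(x)$ is the mean displacement over a cycle started at $x$, the strong law for Doeblin chains gives a.s.\ convergence, with $\mu(b)$ equal to $\int d(x)\,\pi(dx)$ divided by the mean cycle length. Convergence in $L^1$ follows from $|X_t-X_0|\le t\|b\|_\infty+|Z_t|$.

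By Girsanov's theorem, $X$ spends no time in null sets, and the relative entropy of the law of a cycle under $b$ with respect to its law under $b_n$ is $(4D)^{-1}\E\int f(t)(b_n-b)^2(X_t)\,dt$, which tends to 0. So these laws converge in total variation for each starting point. Hence $d_n\to d$ boundedly, and $\|\pi_n-\pi\|\le c^{-1}\|\pi P_n-\pi P\|\to0$.
\end{proof}

For the rest of this section the switching is random. Instead of solving for $\mu$, we ask which drifts can make it vanish.

\begin{lemma}\label{stall}
Let $b=-c_1$ on $I_1:=(0,\alpha)$ and $b=c_2$ on $I_2:=(\alpha,1)$, where $c_1\ge c_2>0$, and suppose $\mu(b)=0$. Then $\int_0^1b\,dx=0$ if $c_1=c_2$, and $\int_0^1b\,dx<0$ if $c_1>c_2$.
\end{lemma}

\begin{proof}
Rescale time so that $D=1$, and put $j:=1/\tau_1$ and $k:=1/\tau_2$. Averaging over a cycle started from $\pi$ gives a stationary distribution for $(X_t\bmod1,f(t))$. It has a density $u$ on $\{f=1\}$ and a density $v$ on $\{f=0\}$, and $(u'-bu)'=ku-jv=-v''$ in the sense of distributions on the circle. Thus $u$ is continuous, $v$ is $C^2$, and both are smooth on each closed arc. Also, $bu-u'-v'$ is constant, and its value is $\int bu\,dx=\mu(b)=0$. So
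\begin{equation}\label{ode}
u'+v'=bu,\qquad v''=jv-ku.
\end{equation}
For $c>0$, the operator $c(c-d^2/dx^2)^{-1}$ on the circle is convolution with a positive probability density. Hence $jv/k$ is a weighted average of $u$, and $v>0$. At a zero of $u$ we would have $u'=0$ and one-sided second derivatives $-jv<0$. Therefore $u>0$.

\textit{Step 1: comparison of the arcs.}
By (\ref{ode}), $z:=u+v$ has negative derivative on $I_1$ and positive derivative on $I_2$. We can thus write $u=u_i(z)$ on $I_i$, where $u_1$ and $u_2$ are smooth on the same interval $[z_-,z_+]$. The difference $\Delta:=u_1-u_2$ vanishes at both ends. Integrating around the circle,
\begin{equation}\label{two}
\int_0^1b\,dx=\int_0^1\frac{z'}u\,dx=\int_{z_-}^{z_+}\frac{\Delta}{u_1u_2}\,dz,\qquad
\int_{z_-}^{z_+}\Delta\,dz=-\int_0^1uz'\,dx=0.
\end{equation}
The last equality holds because $uz'=uu'+(jv-v'')v'/k$ is the derivative of a periodic function. Let a dot denote $d/dz$. Since $d/dx=bu\,d/dz$, the second equation in (\ref{ode}) becomes
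\begin{equation}\label{zode}
\frac d{dz}(u_i\dot u_i-u_i)=c_i^{-2}g_i,\qquad g_i:=-\frac{v''}u\bigg|_{I_i}=j+k-\frac{jz}{u_i}.
\end{equation}

Let $(z_1,z_2)$ be a component of $\{\Delta>0\}$, and let $\Gamma_i$ be the integral of $g_i$ over it. Then $\Gamma_1>\Gamma_2$, whereas (\ref{zode}) gives
$$
c_1^{-2}\Gamma_1-c_2^{-2}\Gamma_2=u_1(z_2)\dot\Delta(z_2)-u_1(z_1)\dot\Delta(z_1)\le0.
$$
If $c_1=c_2$, this is impossible, so $\Delta\equiv0$ and $\int b\,dx=0$ by (\ref{two}). From now on let $c_1>c_2$. Then $\Gamma_1>\Gamma_2>0$. In the same way, $\Gamma_1<\Gamma_2<0$ for each component of $\{\Delta<0\}$.

If $\Delta\equiv0$, then (\ref{zode}) forces $v''\equiv0$, making $v$, $u$, and $z$ constant, which is false. So $\Delta$ takes both signs by (\ref{two}). It follows that $v''$ takes both signs on each arc.

\textit{Step 2: $u$ is strictly monotone on each arc.}
By (\ref{ode}), $(j+k)v'-v'''=kbu$ a.e., so $v'$ is $k/(j+k)$ times a weighted average of $bu$. With $M:=\max u$, we get $-c_1M<v'<c_2M$. At a point where $u=M$, the derivative $bu-v'$ is therefore negative along the closure of $I_1$ and positive along that of $I_2$. So the maximum is at $0$, and $u'(0+)<0<u'(1-)$.

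Suppose $u'$ has a first zero $x_1$ in $I_1$. There $v'=-c_1u<0$ and $v''=-u''\le0$. On each arc,
\begin{equation}\label{system}
v'''=jv'-ku',\qquad (e^{-bx}u')'=-e^{-bx}v''.
\end{equation}
Hence $v'<0$, $v''<0$, and $u'>0$ just to the right of $x_1$. While these inequalities hold, $v'$ and $v''$ decrease and $e^{-bx}u'$ increases within each arc. At $\alpha$, both $v'$ and $v''$ are continuous and $u'$ jumps upward. So the inequalities persist up to $x=1$, and $v''<0$ throughout $I_2$, contrary to Step 1. Thus $u'<0$ on $I_1$. The reflected argument gives $u'>0$ on $I_2$. Consequently $u_1$ and $u_2$ are strictly increasing in $z$.

\textit{Step 3: $\Delta$ changes sign once.}
Since $u$ is largest at 0 and smallest at $\alpha$, and $jv/k$ is a weighted average of $u$, we have $v''(\alpha)>0>v''(1)$. By (\ref{system}), $v'$ satisfies on $I_2$ the linear equation with characteristic polynomial $(\lambda-c_2)(\lambda^2-j)-k\lambda$. This cubic is positive at $-\sqrt j$ and negative at $\sqrt j$, so it has three distinct real roots. A nontrivial combination of three real exponentials has at most two zeros, so $v''$ changes sign exactly once on $I_2$. That is, for some $z_*$, we have $g_2\le0$ on $[z_-,z_*]$ and $g_2\ge0$ on $[z_*,z_+]$.

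By Step 1, every component of $\{\Delta>0\}$ meets $(z_*,z_+)$ and every component of $\{\Delta<0\}$ meets $(z_-,z_*)$. So there is a point $z_0$ with $\Delta\le0$ to its left and $\Delta\ge0$ to its right. The function $\psi:=1/(u_1u_2)$ is strictly decreasing, and (\ref{two}) yields
\[
\int_0^1b\,dx=\int_{z_-}^{z_+}\Delta(z)[\psi(z)-\psi(z_0)]\,dz<0.\qedhere
\]
\end{proof}

\begin{theorem}\label{random}
Under random switching, $\mu>0$ for all $\alpha\in(0,1/2)$ and all $D,\tau_1,\tau_2>0$.
\end{theorem}

\begin{proof}
Start from $b=-V'$, for which $c_1>c_2$ and $\int b\,dx=0$. Lower $c_1$ continuously to $c_2$, and then shrink $\alpha$ to 0. As long as $\alpha>0$, either $c_1>c_2$ and $\int b\,dx\ge0$, or $c_1=c_2$ and $\int b\,dx>0$. By Lemma \ref{stall}, $\mu(b)\ne0$ along the way. At the end $b\equiv c_2$, so $\mu(b)>0$. By Lemma \ref{slln}, $\mu(b)$ varies continuously, so it was positive at the start.
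\end{proof}

\section{Mean velocity for periodic switching}

Fix a periodic schedule $f$, defined on ${\bf R}$, with period $T$. A \textit{window} is a time interval $(s,t)$ with $s<t$. Its on time is $F=F(s,t):=\int_s^tf$, and its off time is $G=G(s,t):=t-s-F$. For $y>0$, define
\begin{equation}\label{J}
J_y(s,t):=\frac{(y+F)^2}{4y(t-s)}=1-\frac Gy+\frac{(t-s+G-y)^2}{4y(t-s)},\qquad
\Lambda(y):=\min_{s<t}J_y(s,t).
\end{equation}
The minimum is attained and is positive, because $J_y\to\infty$ uniformly in $s$ as $t-s$ tends to $0$ or $\infty$. Windows that attain it will be called \textit{optimal} for $y$. For $y'<y$ we have $y'/y\le J_y/J_{y'}\le y/y'$, so $\Lambda$ is continuous. We will show that $\Lambda(a^2)$ is the effective barrier for a side of width $a$.

\begin{lemma}\label{gauss}
Let $a>0$, and let $K$ be a nonempty set of windows $(s,t)$ with $0\le s\le T$. As $D\to0$, the probability that $Z_t-Z_s\ge a+F(s,t)/a-D^2$ for some $(s,t)\in K$ is at most $\exp\{-(\inf_KJ_{a^2}-o(1))/D\}$.
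\end{lemma}

\begin{proof}
The centered Gaussian process $(W_t-W_s)/(a+F(s,t)/a)$ has variance $1/(4J_{a^2}(s,t))$. It is a.s.\ bounded on $K$ because $F$ grows linearly in $t$. The Borell--TIS inequality (Adler and Taylor 2007, Theorem 2.1.1) says that the supremum of such a process has finite mean and exceeds that mean by $x>0$ with probability at most $e^{-x^2/(2\sigma^2)}$, where $\sigma^2$ is the supremum of the variances. Our event requires the supremum of the process to be at least $(1-D^2/a)/\sqrt{2D}$.
\end{proof}

We also need two facts about relaxation. First, $V$ is concave between consecutive integers and $(V')^2\ge1$, so by the It\^o--Tanaka formula,
\begin{equation}\label{super}
V(X_t)+F(0,t)\text{ is a supermartingale between visits of $X$ to }{\bf Z}.
\end{equation}
Hence, from any point at any time, $X$ visits ${\bf Z}$ within $n$ periods with probability at least $1-1/F(0,nT)$. Second, suppose $X$ is at an integer at the start of a time interval on which the oscillation of $Z$ is less than $\delta$, where $\delta<\alpha$. Then $X$ stays within $\delta$ of that integer, because the drift points toward it. Fix a multiple $H$ of $T$ with $F(0,H)\ge2$.

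\begin{lemma}\label{relax}
{\rm(a)} If $X_0=0$, then $\sup_{t\ge0}\E[V(X_t)]\to0$ as $D\to0$.

{\rm(b)} Let $0<\delta<\alpha$. From $[\alpha+\delta,1]$, the process reaches $1$ before $\alpha$, and within time $H$, with probability tending to $1$ as $D\to0$, uniformly in the starting point and time. The same holds for reaching $0$ from $[0,\alpha-\delta]$.
\end{lemma}

\begin{proof}
For (a), apply the two facts on $[(t-nT)^+,t]$. Let $D\to0$, and then let $n\to\infty$ and $\delta\to0$. For (b), if the oscillation of $Z$ on $[s,s+H]$ is less than $\delta$, then $X_t>\alpha+F(s,t)/\beta$ on this interval until $X$ reaches 1. The other case is similar.
\end{proof}

\begin{theorem}\label{exponent}
If $\Lambda(\alpha^2)\ne\Lambda(\beta^2)$, then $\mu$ has the sign of $\Lambda(\beta^2)-\Lambda(\alpha^2)$ for all sufficiently small $D$, and
$$
\lim_{D\to0}D\log|\mu|=-\min\{\Lambda(\alpha^2),\Lambda(\beta^2)\}.
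$$
\end{theorem}

\begin{proof}
Let $X_0=0$. The integer most recently visited by $X$ changes by forward and backward unit steps. Let $R_+(t)$ and $R_-(t)$ count these up to time $t$, so that $|X_t-R_+(t)+R_-(t)|\le1$. We show that the lower and upper limits of $R_+(t)/t$ lie a.s.\ between nonrandom bounds of the form $\exp\{-(\Lambda(\alpha^2)+o(1))/D\}$. The same argument applies to $R_-$ with $\beta$ in place of $\alpha$, and the theorem follows.

A forward step from $n$ includes a window in which $X$ goes from $n$ to $n+\alpha$ while staying between them. For that window, $Z_t-Z_s=\alpha+F(s,t)/\alpha$. Define $\nu_0:=0$ and
$$
\nu_{i+1}:=\inf\{t>\nu_i:Z_t-Z_s\ge\alpha+F(s,t)/\alpha\text{ for some }s\in[\nu_i,t]\}.
$$
By induction, the $i$th forward step is not completed before $\nu_i$. Let $0<\eta<\Lambda(\alpha^2)$ and $S:=\exp\{(\Lambda(\alpha^2)-\eta)/D\}$. Apply the strong Markov property at $\nu_i$ and sum the bound of Lemma \ref{gauss} over at most $S/T+2$ periods. For small $D$, this shows that $\nu_{i+1}-\nu_i>S$ with conditional probability at least $1/2$. Therefore $\limsup R_+(t)/t\le2/S$ a.s.

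For the lower bound, choose an optimal window $(s,t)$ for $\alpha^2$ with $s\ge H$, a multiple $T'\ge t+H$ of $T$, and $\delta\in(0,\alpha)$. Let $D$ be small and let the position at time 0 be arbitrary. With probability at least $1/3$, the process visits an integer $n$ by time $H$ and has $X_s\ge n-\delta$. Independently, the event $Z_t-Z_s\ge\alpha+F(s,t)/\alpha+2\delta$ has probability
$$
\exp\{-(\Lambda(\alpha^2)+O(\delta)+o(1))/D\}.
$$
The drift is everywhere at least $-f/\alpha$, so these two events imply $X_t\ge n+\alpha+\delta$. By Lemma \ref{relax}(b), a forward step is then completed by time $T'$ with probability at least $1/2$. This estimate applies, conditionally on the past, in each successive block of length $T'$. Use the law of large numbers, and then let $D\to0$ and $\delta\to0$.
\end{proof}

\section{Reversals for nonrandom patterns}

For the pattern $[\tau_1,\tau_2]$, the largest off time of a window with on time $F$ is $(1+\lfloor F/\tau_2\rfloor)\tau_1$. Thus
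\begin{equation}\label{phi}
\Lambda(y)=\min_{F\ge0}\varphi_y(F),\qquad
\varphi_y(F):=\frac{(y+F)^2}{4y[F+(1+\lfloor F/\tau_2\rfloor)\tau_1]}.
\end{equation}

\begin{theorem}\label{third}
Consider the pattern $[\tau_1,\tau_2]$ and let $\alpha\in(0,1/2)$.

{\rm(a)} If $\tau_2\le2\tau_1$, then $\mu>0$ for all sufficiently small $D$.

{\rm(b)} If $\tau_2=\beta^2$ and $0<\tau_1<\alpha^2-\beta^2/2$, then $\mu<0$ for all sufficiently small $D$. Every ratio $\tau_2/\tau_1>2$ occurs in this way for $\alpha$ near $1/2$.
\end{theorem}

\begin{proof}
(a) Suppose a minimizer $F$ in (\ref{phi}) satisfies $F\ge y$. If $F$ were not a multiple of $\tau_2$, then $\varphi_y'(F)=0$ would give $y=F+2(1+\lfloor F/\tau_2\rfloor)\tau_1>F$. So $F=n\tau_2$ with $n\ge1$. Since $y\le n\tau_2$ and $\tau_2\le2\tau_1$,
\begin{align*}
\frac{\varphi_y(F)}{\varphi_y(F-\tau_2)}
&=\bigg(\frac{y+n\tau_2}{y+(n-1)\tau_2}\bigg)^2\,\frac{(n-1)\tau_2+n\tau_1}{n\tau_2+(n+1)\tau_1}\\
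&\ge\bigg(\frac{2n}{2n-1}\bigg)^2\,\frac{3n-2}{3n+1}
=\frac{12n^3-8n^2}{12n^3-8n^2-n+1}\ge1.
\end{align*}
So $F-\tau_2$ is also a minimizer. Repeating, we find a minimizer $F<y$. Now $(y+F)^2/y$ is strictly increasing in $y>F$, so $\Lambda(y')<\Lambda(y)$ for $y'$ slightly less than $y$. This holds for every $y$, so the continuous function $\Lambda$ attains its minimum over $[\alpha^2,\beta^2]$ only at $\alpha^2$. Apply Theorem \ref{exponent}.

(b) We have $\Lambda(\beta^2)\le\varphi_{\beta^2}(\tau_2)=\tau_2/(\tau_2+2\tau_1)=:c$. If $F<\tau_2$, then (\ref{J}) gives $\varphi_{\alpha^2}(F)\ge1-\tau_1/\alpha^2$, which exceeds $c$ because $\alpha^2>\tau_1+\tau_2/2$. If $F\ge\tau_2$, then $F>\alpha^2$ and $1+\lfloor F/\tau_2\rfloor\le2F/\tau_2$, so
$$
\varphi_{\alpha^2}(F)\ge\frac{(\alpha^2+F)^2}{4\alpha^2F}\,c>c.
$$
Thus $\Lambda(\alpha^2)>\Lambda(\beta^2)$, and Theorem \ref{exponent} applies. The condition on $\tau_1$ reads $\tau_1/\tau_2<1/\kappa-1/2$, and this bound tends to $1/2$ as $\alpha\to1/2$.
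\end{proof}

For example, the ratchet with $\alpha=0.45$, $\tau_1=0.05$, and $\tau_2=0.3025$ runs backward at all sufficiently low temperatures. The corners of $V$ are not responsible. For fixed $D$, Lemma \ref{slln} shows that the reversal survives a slight smoothing of the potential.

\begin{theorem}\label{many}
Suppose $\kappa$ is not an integer, and let $m\ge1$. There exist $\theta\in(0,1)$ and $T_1>T_2>\cdots>T_{2m}>0$ such that, for all sufficiently small $D$, the pattern $[\theta T_i,(1-\theta)T_i]$ has $\mu<0$ for odd $i$ and $\mu>0$ for even $i$.
\end{theorem}

\begin{proof}
Fix $T$ and $y$ with $(n-1)T<y<nT$ for an integer $n\ge1$. We claim that the pattern $[\theta T,(1-\theta)T]$ has $\Lambda(y)=1-n\theta T/y$ when $\theta$ is small. The window of length $y-n\theta T$ that begins with an off interval has $G=n\theta T$, so it attains this value by (\ref{J}). A window of length at most $nT$ has $G\le n\theta T$ and can do no better. A window of length $\tau>nT$ has $F\ge(1-2\theta)\tau$, so
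$$
J_y\ge(1-2\theta)^2\frac{(y+\tau)^2}{4y\tau}\ge(1-2\theta)^2\frac{(y+nT)^2}{4ynT}>1
$$
for small $\theta$. This proves the claim.

Put $x:=\alpha^2/T$. If neither $x$ nor $\kappa x$ is an integer, then for small $\theta$,
\begin{equation}\label{ceiling}
\Lambda(\beta^2)-\Lambda(\alpha^2)=\frac{\theta T}{\beta^2}\big(\kappa\lceil x\rceil-\lceil\kappa x\rceil\big).
\end{equation}
There are infinitely many positive integers $n$ with $\kappa n\notin{\bf Z}$. For each of them, the last factor in (\ref{ceiling}) is $\kappa n-\lceil\kappa n\rceil<0$ when $x$ is slightly less than $n$. It is $\kappa n+\kappa-\lceil\kappa n\rceil>0$ when $x$ is slightly greater than $n$. Choose such a pair of values of $x$ for each of $m$ such integers, take $\theta$ small enough for all of them, and apply Theorem \ref{exponent}.
\end{proof}

\section{The integer case}

When $\kappa$ is an integer, the right side of (\ref{ceiling}) is nonnegative, but it vanishes on whole intervals. So Theorem \ref{exponent} is not enough to prove (\ref{dichotomy}). We first describe how the barriers can be equal.

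\begin{lemma}\label{tie}
If $\kappa$ is an integer, then $\Lambda(\alpha^2)\le\Lambda(\beta^2)$ for every periodic schedule. Suppose both equal $\Lambda_*$, and define
$$
\Sigma_a:=\{s:G(s,s+a^2\Lambda_*)=a^2(1-\Lambda_*)\},\qquad a=\alpha,\beta.
$$

{\rm(a)} If $s\in\Sigma_a$, then $(s,s+a^2\Lambda_*)$ is optimal for $a^2$, and $f=1$ just before and just after this window.

{\rm(b)} Every optimal window for $\beta^2$ is of this form.

{\rm(c)} $\Sigma_\beta\subset\Sigma_\alpha$, and $\Sigma_\alpha\setminus\Sigma_\beta$ has positive Lebesgue measure.
\end{lemma}

\begin{proof}
Cut an optimal window for $\beta^2$ into $\kappa\ge2$ pieces of equal length. By (\ref{J}), the value of $\sqrt{J_{\beta^2}}$ on the window is the average of the values of $\sqrt{J_{\alpha^2}}$ on the pieces. This proves the inequality. In the case of equality, all the pieces are optimal for $\alpha^2$ and have the same on time.

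For a window $(s,t)$ that is optimal for $y$, put $\omega:=(y+F)/(2(t-s))>0$. Taking one-sided derivatives of $\log J_y$ in $s$ and $t$ gives
\begin{equation}\label{ends}
f(s+)\le\omega\le f(s-),\qquad f(t-)\le\omega\le f(t+).
\end{equation}
Note that $\omega=1$ is equivalent to $t-s+G=y$, in which case $J_y=1-G/y=(t-s)/y$. Together with (\ref{J}) and (\ref{ends}), this proves (a).

The pieces and the whole window have the same $\omega$. At the point $t_1$ where the first two pieces meet, (\ref{ends}) forces $f(t_1-)=f(t_1+)=\omega$. Hence $\omega=1$. This proves (b). It also shows that $s\in\Sigma_\beta$ implies $s\in\Sigma_\alpha$ and $s+\tau\in\Sigma_\alpha$, where $\tau:=\alpha^2\Lambda_*$.

The first piece $(s,t_1)$ has $f(s-)=f(t_1-)=1$, so it can be moved slightly to the left without changing $G$. Thus $\Sigma_\alpha$ has positive measure. If $\Sigma_\alpha\setminus\Sigma_\beta$ were null, some $s$ would satisfy $s+i\tau\in\Sigma_\alpha$ for all $i\ge0$. Averaging over $i$ would give $\alpha^2(1-\Lambda_*)=\tau G(0,T)/T$. The right side is the mean of the continuous periodic function $s\mapsto G(s,s+\tau)$, and by optimality the left side is its maximum. So $\Sigma_\alpha={\bf R}$. By (a) the potential would never be off, a contradiction.
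\end{proof}

Thus the steep side has more optimal starting times than the gentle side. We show next that an optimal starting time is worth at least as much on the steep side, to leading order. Assume the equality case of Lemma \ref{tie} and put
$$
\eps:=D^2,\qquad w:=(\eps/D)e^{-\Lambda_*/D}.
$$
Let $h_\alpha(s)$ be the probability that $X$ reaches 1 before 0 given $X_s=\eps$. Let $h_\beta(s)$ be the probability that it reaches $-1$ before 0 given $X_s=-\eps$. Let $\mathcal E$ consist of the switching times, their translates by $-\alpha^2\Lambda_*$ and $-\beta^2\Lambda_*$, and the boundary points of $\Sigma_\alpha$ and $\Sigma_\beta$. Since $G$ is piecewise linear, $\mathcal E$ has finitely many points per period.

\begin{lemma}\label{prefactor}
As $D\to0$, we have $h_\beta\le(2/\beta+o(1))w$ uniformly on ${\bf R}$. Uniformly on any compact set $C$ disjoint from $\mathcal E$,
$$
h_\alpha\ge(1_{\Sigma_\alpha}-o(1))w,\qquad h_\beta\le(1_{\Sigma_\beta}+o(1))w.
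$$
\end{lemma}

\begin{proof}
By periodicity we may take $s\in[0,T]$. If $a=\alpha$, let $Y:=X$. If $a=\beta$, let $Y:=-X$ and replace $Z$ by $-Z$. Start from $Y_s=\eps$, let $\zeta$ be the exit time from $(0,a)$, and put $U:=\{Y_\zeta=a\}$. Fix $\delta\in(0,\alpha)$ with $3\delta<{\rm dist}(C,\mathcal E)$.

Let $\Q$ be the law under which $Z$ has drift $2/a$ after time $s$. Up to time $\zeta$, the process $Y$ then has drift $(2-f)/a$. On $U$ we have $Z_\zeta-Z_s=a-\eps+F(s,\zeta)/a$, so the likelihood ratio at time $\zeta$ is
\begin{equation}\label{ratio}
\frac{d\P}{d\Q}=\exp\bigg\{-\frac{Z_\zeta-Z_s}{aD}+\frac{\zeta-s}{a^2D}\bigg\}
=(1+o(1))\exp\bigg\{-\frac{1-G(s,\zeta)/a^2}D\bigg\}.
\end{equation}
We need three estimates, each uniform in the starting time.

(i) With a constant drift $c>0$, the probability of reaching a fixed level $x>0$ before 0 is $(1-e^{-c\eps/D})/(1-e^{-cx/D})\sim c\eps/D$. By comparison,
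$$
(1-o(1))\frac{\eps}{aD}\le\Q(U)\le(2+o(1))\frac{\eps}{aD}.
$$
If $f=1$ on $[s,s+\delta]$, then 2 can be replaced by 1. Indeed, $U$ requires reaching $\delta$ before 0, and with drift $1/a>1$ the process leaves $(0,\delta)$ within time $\delta$, except with probability exponentially small in $1/D$.

(ii) If $s\in\Sigma_a$, then $\Q(U,\,|\zeta-s-a^2\Lambda_*|>\delta)$ is exponentially small in $1/D$. This is because the integrated drift $(t-s+G(s,t))/a$ increases at rate at least 1 and equals $a$ at $t=s+a^2\Lambda_*$.

(iii) Under $\P$, if $Y_t=a$ and $f=1$ on $[t,t+\delta]$, then the probability that $Y$ reaches 1 before 0 tends to $a$. To see this, suppose first that the potential stays on forever. The scale density is $e^{V/D}$, so the particle leaves the interval around the maximum on which $V>1-\eta$ by its far end with probability exactly $a$. By (\ref{super}), it leaves within time $\delta$ with probability at least $1-\eta/\delta$. For the actual schedule, the probability of leaving by the far end is therefore within $\eta/\delta$ of $a$. Apply Lemma \ref{relax}(b), and let $D\to0$ and then $\eta\to0$.

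Take $a=\alpha$ and $s\in C\cap\Sigma_\alpha$. Then $f=1$ within $3\delta$ of $s+\alpha^2\Lambda_*$. If $|\zeta-s-\alpha^2\Lambda_*|\le\delta$, it follows that $G(s,\zeta)=\alpha^2(1-\Lambda_*)$ and that (iii) applies at time $\zeta$. By (\ref{ratio}), (i), and (ii),
$$
h_\alpha(s)\ge(1-o(1))\frac{\eps}{\alpha D}\,e^{-\Lambda_*/D}\,\alpha=(1-o(1))w.
$$

Now take $a=\beta$. By Lemma \ref{tie}(a) and (b), each optimal window has a neighborhood in which $G\le\beta^2(1-\Lambda_*)$. The optimal windows form a compact set modulo $T$. So, after decreasing $\delta$, this bound holds for every window whose endpoints are within $\delta$ of those of an optimal window. Call such windows near-optimal. The infimum of $J_{\beta^2}$ over all other windows exceeds $\Lambda_*$. By Lemma \ref{gauss}, the part of $U$ on which $(s,\zeta)$ is not near-optimal has probability $o(w)$.

By (\ref{ratio}), the remaining part of $U$ has probability at most $(1+o(1))e^{-\Lambda_*/D}\Q(U)$. With (i), this gives the bound on ${\bf R}$. If $s\in C\setminus\Sigma_\beta$, the remaining part is empty. If $s\in C\cap\Sigma_\beta$, then on it $f=1$ throughout $[s,s+\delta]$ and $[\zeta,\zeta+\delta]$, so (i) and (iii) give $h_\beta(s)\le(1+o(1))w$.
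\end{proof}

\begin{theorem}\label{main}
For $\alpha\in(0,1/2)$, the following are equivalent.

{\rm(a)} $\kappa=((1-\alpha)/\alpha)^2$ is an integer.

{\rm(b)} For every periodic schedule, $\mu>0$ for all sufficiently small $D$.

{\rm(c)} For every pattern $[\tau_1,\tau_2]$, $\mu>0$ for all sufficiently small $D$.
\end{theorem}

\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by Theorem \ref{many}. Assume (a). By Theorem \ref{exponent}, it is enough to prove (b) in the equality case of Lemma \ref{tie}.

Let $X_0=0$ and $\sigma_0:=0$. Let $\sigma_i'$ be the first time after $\sigma_i$ at which $|X-X_{\sigma_i}|=\eps$, and let $\sigma_{i+1}$ be the next time at which $X\in{\bf Z}$. Call $\sigma_i'$ a right or left \textit{attempt} according to the sign of the displacement. Let $m_\alpha(I)$ and $m_\beta(I)$ be the expected numbers of right and left attempts in $I$, and put $m:=m_\alpha+m_\beta$. We claim that, as $D\to0$, uniformly over intervals $I\subset[0,\infty)$ of length $|I|\le T$,
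\begin{equation}\label{counts}
\alpha\int_If-o(1)\le\eps m(I)\le\frac{|I|}\alpha+o(1),\qquad
\eps m_\alpha(I)-\eps m_\beta(I)=o(1).
\end{equation}

Let $\chi$ be the indicator of $\bigcup_i[\sigma_i,\sigma_i')$, and let $g$ be the periodic extension of $x(1-x)$ from $[0,1]$. Since $0\le g\le V$, the expected increment of $g(X)$ over $I$ is $o(1)$ by Lemma \ref{relax}(a). The times with $\chi=1$ contribute $\eps(1-\eps)m(I)+O(\eps)$ to it. By It\^o's formula, the times with $\chi=0$ contribute at least $-(1/\alpha+2D)|I|$. This proves the upper bound on $\eps m(I)$.

On $[\sigma_i,\sigma_i')$, the drift of $(X-X_{\sigma_i})^2$ is at least $2D-2\eps/\alpha\ge D$. So the conditional expected length of such an interval, or of what remains of it at a given time, is at most $\eps^2/D$. Hence
$$
\E\int_I\chi\,dt\le(m(I)+2)\eps^2/D=o(1).
$$
Now split the expected increment of $V(X)$, which is also $o(1)$, in the same way. The times with $\chi=1$ contribute at most $(\eps/\alpha)m(I)+O(\eps)$. By (\ref{super}), the others contribute at most $-\int_If+o(1)$. This proves the lower bound. Finally,
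$$
\eps m_\alpha(I)-\eps m_\beta(I)=\E\int_I\chi\,dX+O(\eps)=o(1),
$$
because the drift is bounded. So (\ref{counts}) holds.

The sum of $X_{\sigma_{i+1}}-X_{\sigma_i}$ over the attempts made by time $t$ differs from $X_t$ by at most 1. By the strong Markov property and Lemma \ref{slln},
\begin{equation}\label{balance}
\mu=\lim_{n\to\infty}\frac1{nT}\bigg(\int_0^{nT}h_\alpha\,dm_\alpha-\int_0^{nT}h_\beta\,dm_\beta\bigg).
\end{equation}
By Lemma \ref{tie}, there is a closed interval $I_0\subset[0,T]$ of positive length that lies in $\Sigma_\alpha\setminus\Sigma_\beta$ and misses $\mathcal E$, and $f=1$ on $I_0$. Cover $\mathcal E\cap[0,T]$ by finitely many open intervals, disjoint from $I_0$, of total length at most $\eta$. The rest of $[0,T]$ consists of finitely many closed intervals, on each of which $1_{\Sigma_\alpha}$ and $1_{\Sigma_\beta}$ are constant, with $1_{\Sigma_\alpha}\ge1_{\Sigma_\beta}$. Apply Lemma \ref{prefactor} and (\ref{counts}) to all of these intervals and their translates by multiples of $T$. Each period contributes at least
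$$
\frac w\eps\bigg(\frac{\alpha|I_0|}2-\frac{2\eta}{\alpha\beta}-o(1)\bigg)
$$
to the difference in (\ref{balance}). This is positive if $\eta$, and then $D$, is small enough.
\end{proof}

\section{Mean profit for the games}

We return to the games with coins (\ref{coins}). When $N=1$, game $A'$ will mean game $A$. Ethier and Lee (2012) observed that in Toral's model each player's capital is itself a Markov chain. At a turn of $A'$ the player makes a move of game $A$ with probability $c_N:=\min(1,2/N)$. At a turn of $B$ the player makes a move of game $B$ with probability $1/N$. Otherwise the capital is unchanged.

Under a random mixture with $0<\gamma<1$, each player therefore follows a slowed-down random mixture of $A$ and $B$. Ethier and Lee (2018, Section 2) showed that all such one-player mixtures win when $l<L/2$ and $0<\rho<1$. So every random mixture wins, for every $N$. The corresponding statement for patterns is false.

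\begin{theorem}\label{games}
Let $N\ge1$, and let $\alpha\in(0,1/2)$ be such that $\kappa$ is not an integer. For all sufficiently large $L$, with $l:=\lfloor\alpha L\rfloor$, there exist $\rho\in(0,1)$ and $r,s\ge1$ such that, under the pattern $(A')^rB^s$, each player's long-run profit per turn is a.s.\ negative.
\end{theorem}

\begin{proof}
By Theorem \ref{many}, we can fix $\tau_1$, $\tau_2$, and $D$ with $\mu<0$. Put $T:=\tau_1+\tau_2$ and
$$
\rho:=e^{-1/(D(L-l))},\qquad r:=\lfloor2DL^2\tau_1/c_N\rfloor,\qquad s:=\lfloor2DL^2N\tau_2\rfloor.
$$
A player's capital (mod $L$) at the starts of periods is a finite Markov chain. The long-run profit per period is a.s.\ the mean profit over one period under one of its stationary distributions. It is enough to show that, for any choice of stationary distributions, this mean divided by $L$ tends to $\mu T$.

Give each turn of $A'$ duration $\tau_1/r$ and each turn of $B$ duration $\tau_2/s$. Let $X^L_t$, $0\le t\le T$, be the capital divided by $L$, started in $[0,1)$ from the chosen distribution. We have
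$$
2p_0-1=-\tanh\frac1{2Dl},\qquad 2p_1-1=\tanh\frac1{2D(L-l)}.
$$
So the drift of $X^L$ per unit time is bounded, and it converges to $-fV'$ uniformly away from the corners of $V$. The variance per unit time converges uniformly to $2D$, and the jumps have size $1/L$. By the martingale central limit theorem (Ethier and Kurtz 1986, Theorem 7.1.4), the martingale part converges in distribution to $Z$.

Hence $(X^L)$ is tight, and each limit point is a continuous semimartingale with quadratic variation $2Dt$. By the occupation-time formula it spends no time at the corners, so it solves (\ref{sde}). Its laws (mod 1) at times 0 and $T$ agree, so both are the distribution $\pi$ in the proof of Lemma \ref{slln}. Second moments are bounded, and therefore $\E[X^L_T-X^L_0]\to\mu T$.
\end{proof}

For one player the same phenomenon can be checked by hand. \textit{With $l=3$ and $L=7$, the pattern $ABB$ loses for all sufficiently small $\rho$.} To see this, count forward and backward steps between multiples of 7.

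A forward step includes a passage from 0 to 3 (mod 7) through $\{1,2\}$. Such a passage consists of a win, then $i\ge0$ win--loss pairs, then two wins. At least two of the wins occur in game $B$, and at least $\lfloor(2i+3)/3\rfloor$ of the turns use the fair coin. Summing over $i$, we find that the rate of forward steps is $O(p_0^2)=O(\rho^{8/3})$.

On the other hand, a move in the direction favored by $B$ has probability at least $1/2$ in either game. At most four such moves bring the capital to a multiple of 7, say 0. At most five more, alternating between 0 and $-1$, leave it at $-1$ with $A$ to be played next. Six losses then take it to $-7$, and only two of them require losing with the $p_1$-coin. So any 15 consecutive turns contain a backward step with probability at least $2^{-13}(1-p_1)^2$, which is of order $\rho^2$.

The mean profit per turn is therefore negative for small $\rho$. It is also the a.s.\ limit, since the pair consisting of capital (mod 7) and time (mod 3) is an irreducible Markov chain.

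\begin{thebibliography}{99}

\bibitem{AM} Abad, E. and Mielke, A. (1998). Brownian motion in fluctuating periodic potentials. arXiv:cond-mat/9803164.

\bibitem{AT} Adler, R. J. and Taylor, J. E. (2007). \textit{Random Fields and Geometry}. Springer, New York.

\bibitem{AP} Ajdari, A. and Prost, J. (1992). Drift induced by a spatially periodic potential of low symmetry: Pulsed dielectrophoresis. \textit{C. R. Acad. Sci., S\'er. 2} \textbf{315} 1635--1639.

\bibitem{AB} Astumian, R. D. and Bier, M. (1994). Fluctuation driven ratchets: Molecular motors. \textit{Phys. Rev. Lett.} \textbf{72} 1766--1769.

\bibitem{BA} Bier, M. and Astumian, R. D. (1996). Biasing Brownian motion in different directions in a 3-state fluctuating potential and an application for the separation of small particles. \textit{Phys. Rev. Lett.} \textbf{76} 4277--4280.

\bibitem{CAP} Chauwin, J.-F., Ajdari, A., and Prost, J. (1995). Current reversal in asymmetric pumping. \textit{Europhys. Lett.} \textbf{32} 373--378.

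\bibitem{DRSV} Dykman, M. I., Rabitz, H., Smelyanskiy, V. N., and Vugmeister, B. E. (1997). Resonant directed diffusion in nonadiabatically driven systems. \textit{Phys. Rev. Lett.} \textbf{79} 1178--1181.

\bibitem{EK} Ethier, S. N. and Kurtz, T. G. (1986). \textit{Markov Processes: Characterization and Convergence}. Wiley, New York.

\bibitem{EL12} Ethier, S. N. and Lee, J. (2012). Parrondo's paradox via redistribution of wealth. \textit{Electron. J. Probab.} \textbf{17} (20) 1--21. arXiv:1109.4454.

\bibitem{EL18} Ethier, S. N. and Lee, J. (2018). The flashing Brownian ratchet and Parrondo's paradox. \textit{R. Soc. Open Sci.} \textbf{5} 171685. arXiv:1710.05295.

\bibitem{EL19} Ethier, S. N. and Lee, J. (2019). The tilted flashing Brownian ratchet. \textit{Fluct. Noise Lett.} \textbf{18} 1950005. arXiv:1807.06226.

\bibitem{FW} Freidlin, M. I. and Wentzell, A. D. (1998). \textit{Random Perturbations of Dynamical Systems}, 2nd ed. Springer, New York.

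\bibitem{KK} Kinderlehrer, D. and Kowalczyk, M. (2002). Diffusion-mediated transport and the flashing ratchet. \textit{Arch. Ration. Mech. Anal.} \textbf{161} 149--179.

\bibitem{MCC} Mandal, S., Chakraborty, D., and Chaudhuri, D. (2026). Asymmetry-controlled resonant transport in a Brownian flashing ratchet. arXiv:2608.29991.

\bibitem{PS} Perthame, B. and Souganidis, P. E. (2009). Asymmetric potentials and motor effect: A homogenization approach. \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{26} 2055--2071.

\bibitem{R} Reimann, P. (2002). Brownian motors: Noisy transport far from equilibrium. \textit{Phys. Rep.} \textbf{361} 57--265.

\bibitem{T} Toral, R. (2002). Capital redistribution brings wealth by Parrondo's paradox. \textit{Fluct. Noise Lett.} \textbf{2} L305--L311.

\bibitem{V11} Vorotnikov, D. (2011). The flashing ratchet and unidirectional transport of matter. \textit{Discrete Contin. Dyn. Syst. Ser. B} \textbf{16} 963--971. arXiv:1003.3422.

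\bibitem{V14} Vorotnikov, D. (2014). Analytical aspects of the Brownian motor effect in randomly flashing ratchets. \textit{J. Math. Biol.} \textbf{68} 1677--1705. arXiv:1302.0253.

\bibitem{Z} Zvonkin, A. K. (1974). A transformation of the phase space of a diffusion process that removes the drift. \textit{Math. USSR Sb.} \textbf{22} 129--149.

\end{thebibliography}

\end{document}
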